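\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\def\Prob{\mathbf{P}}
\def\E{\mathbf{E}}
\DeclareMathOperator{\Bin}{Bin}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Best-of-Three Voting Can Elect the Minority on Regular Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let every vertex of a graph be red or blue, and at each step let every vertex take the majority colour of three random neighbours. From a random start with a constant bias towards red, this process is known to elect red with high probability if the degrees are large enough in terms of the size of the graph, or if the graph is a very strong expander. We prove that this fails on expanders in general, however large their constant degree. There is an absolute constant $\lambda_*<1$ such that, for every large $d$, there are arbitrarily large $d$-regular graphs with second eigenvalue at most $\lambda_*$ in which a fixed set of $d+1$ vertices decides the vote with probability $1-e^{-\Omega(d)}$, whatever the other vertices hold. For fixed $d$ this takes $O(\log n)$ steps. Hence the minority wins with probability bounded away from zero for every bias, and with probability close to $1/2$ for a small constant bias. In the other direction, the majority does win on regular graphs of large degree with second eigenvalue below $8/9$.
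\end{abstract}

\section{Introduction}

A consensus protocol asks the vertices of a network to agree on one opinion using only local communication. It should be fast, and it should be correct, meaning that the agreed opinion is the initial majority. In the Best-of-$k$ protocols a vertex looks at $k$ random neighbours and follows the larger group. For $k=1$ this is the voter model, in which an opinion wins with probability proportional to the total degree of its supporters \cite{HP}. The voter model is therefore not correct, and this is a main reason for studying larger samples.

On the complete graph, three samples give both speed and correctness \cite{BCN,GL}, and the limit laws of the running time and of the winner are now known \cite{BP}.

For other graphs the usual assumption is expansion. Write $\lambda$ for the second largest absolute eigenvalue of the random walk. Cooper, Els\"asser and Radzik \cite{CER} proved that Best-of-two elects the majority in $O(\log n)$ steps on regular graphs when the relative bias is a large multiple of $\lambda$, and this was improved to $\lambda^2$ in \cite{CERRS}. Shimizu and Shiraga \cite{SS20} proved a corresponding statement for a class of rules containing Best-of-three. They also showed that on two-community graphs with $\lambda>3/4$ some configurations survive for an exponential time \cite{SS19}; see also \cite{CNS}.

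A second line of work takes the initial opinions to be independent, each being blue with probability $1/2-\delta$. Abdullah and Draief \cite{AD} treated $k\ge5$ and large $\delta$ on sparse random graphs. Kang and Rivera \cite{KR} proved that Best-of-three elects red on \emph{every} graph of minimum degree $d=n^{\Omega(1/\log\log n)}$, provided $\delta\ge(\log d)^{-C}$.

These results leave a basic question open: is Best-of-three correct on expanders of bounded degree? There is good reason to expect so, at least when the degree is large. After a few steps from a random start, blue is confined to a small fraction of the vertices. A small set in an expander has a large boundary, and at a boundary the rule favours the locally larger side. The obstructions listed above delay consensus, but they do not let a small set grow.

\subsection{Main Results}

The answer is no. A bounded set of vertices can take over an arbitrarily large regular expander.

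\begin{theorem}\label{thm:main}
There are absolute constants $\lambda_*<1$ and $c,C,d_0>0$ with the following property. For every $d\ge d_0$ and every even $k\ge4$ there is a simple $d$-regular graph $G$ on $n=k(d+1)$ vertices with $\lambda(G)\le\lambda_*$, and a set $A$ of $d+1$ vertices, such that the following holds. From every configuration in which at least $3/5$ of $A$ has the same colour, Best-of-three reaches consensus on that colour within $e^{Cd}\log n$ steps, with probability at least $1-e^{-cd}$.
\end{theorem}

The colours outside $A$ are arbitrary, and the spectral gap does not depend on $d$. The theorem also covers dense graphs, where the takeover is slow but nearly certain.

\begin{corollary}\label{cor:random}
On the graphs of Theorem~\ref{thm:main}, let each vertex be blue independently with probability $1/2-\delta$, where $0<\delta<1/2$. Then, for every $n$, blue wins with probability at least $\frac12(\frac12-\delta)^{d+1}$. If $\delta\le\delta_0(d)$, where $\delta_0(d)>0$ does not depend on $n$, then blue wins with probability at least $\frac12-2e^{-cd}$.
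\end{corollary}

So the growing degree in \cite{KR} cannot be replaced by a large constant degree together with a constant spectral gap. For small $\delta$, Best-of-three is then hardly more reliable than the voter model. The next two results mark the limits of the phenomenon.

\begin{theorem}\label{thm:positive}
Let $\lambda<8/9$ and $0<\delta<1/2$. There is $d_1$ such that on every $d$-regular graph with $d\ge d_1$ and $\lambda(G)\le\lambda$, from independent opinions that are blue with probability $1/2-\delta$, red wins within $O(\log n)$ steps with probability $1-O(1/n)$.
\end{theorem}

\begin{proposition}\label{prop:limits}
Let $A$ be blue and all other vertices red. On a $d$-regular graph, blue wins with probability at most $2|A|/d$. On a vertex-transitive graph with $n$ vertices, it wins with probability at most $|A|^2/n$.
\end{proposition}

Thus the size of $A$ in Theorem~\ref{thm:main} is optimal up to a constant factor, and correctness has a spectral threshold. Let $\lambda_c$ be the supremum of those $\lambda$ for which, for every fixed $\delta$ and all large fixed $d$, red wins with probability tending to one on all $d$-regular graphs with $\lambda(G)\le\lambda$. Then
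\[
8/9\le\lambda_c<1 .
\]
We do not determine $\lambda_c$. Our $\lambda_*$ is very close to $1$ and our $d_0$ is very large, and we leave open what happens for small degrees.

The closest earlier results concern the deterministic rule in which a vertex follows the majority of all its neighbours. Answering a question of Peleg (see \cite{Pel}), Berger \cite{Ber} built graphs in which a bounded set takes over, and Mossel, Neeman and Tamuz \cite{MNT} studied when that rule aggregates independent opinions correctly. The deterministic rule has a Lyapunov function \cite{GO}, which prevents a small set from spreading through a regular expander. Theorem~\ref{thm:main} is therefore an effect of the sampling noise. In a \emph{directed} network it is easy to let a root dictate the outcome, as with the suppressors of selection in \cite{LHN}. Our task is to obtain such one-way influence from undirected edges and equal degrees. To compare rare events we use path costs in the manner of Freidlin and Wentzell \cite{FW}, but we prove all the estimates we need.

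\section{Model and Proof Strategy}

At each step every vertex samples three neighbours, uniformly and with replacement, and all vertices simultaneously adopt the majority colour of their samples. If a fraction $x$ of the neighbours of a vertex is red, the vertex becomes red with probability
\[
g(x)=3x^2-2x^3 ,
\]
independently of the other vertices. The function $g$ is increasing on $[0,1]$, and it satisfies $g(1-x)=1-g(x)$, $g(x)\le\min\{3x^2,9x/8\}$ and $g'(x)\le\min\{6x,3/2\}$. For $x\le1/2$ we also have $g(x)\ge2x^2$ and
\begin{equation}\label{eq:rho}
\rho(x):=x-g(x)=x(1-x)(1-2x)\ge\tfrac38\min\{x,\tfrac12-x\}.
\end{equation}

We first describe the proof informally. The graph consists of \emph{cells}, which are cliques on $N=d+1$ vertices with a few edges redirected to other cells. A cell keeps its colour for a time of about $e^{SN}$, where $S$ is a constant, and then may turn through a large deviation. The cells are arranged along a cubic expander, and we choose a spanning tree rooted at the cell $A$.

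The edges between a cell and its parent are spread thinly over the parent. In the child they are concentrated on about $2\alpha N$ vertices, called \emph{ports}, where $\alpha$ is a small constant. Each port has a fraction $\alpha^{0.1}$ of its edges in the parent, and each vertex of the parent has a fraction of order $\alpha^{1.1}$ of its edges in the child.

The key point is that the first stage of turning a cell is expensive. For a cell to grow a group of $\alpha N$ dissenters from a tiny seed, it must pay about $\alpha\log(1/\alpha)N$ in the exponent. A parent of the other colour can create such a group among the ports in one step, at less than half this price. A child can offer its parent only a uniform field of order $\alpha^{1.1}$, and such a field lowers the exponent by much less than $\alpha N$. So a parent turns its child exponentially faster than a child turns its parent. Colour flows down the tree, and the root keeps its colour until the opposition is too far away to reach it.

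\begin{remark}
The ratio of the two rates is $e^{\Omega(d)}$, although the two cells are joined by a constant fraction of their edges. This is what allows the spectral gap to be independent of $d$.
\end{remark}

Section~\ref{sec:one} contains the deterministic estimates for one cell. Section~\ref{sec:two} builds the graph and compares the two rates, and Section~\ref{sec:all} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:random}. The positive results are proved in Section~\ref{sec:pos}.

\section{Single Cells}\label{sec:one}

For $0<p<1$, put $I(p,a)=a\log\frac ap+(1-a)\log\frac{1-a}{1-p}$ if $p<a\le1$. Put $I(p,a)=0$ if $a\le p$, and $I(p,a)=\infty$ if $a>1$. This function is nonincreasing in $p$ and nondecreasing in $a$. We use the standard bound $\Prob(\Bin(N,p)\ge aN)\le e^{-NI(p,a)}$, and the fact that this probability equals $e^{-N(I(p,a)+o(1))}$ for fixed $p$ and $a<1$. For $p<a<1$,
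\begin{gather}
\max\Big\{a\log\frac a{ep},\ \frac{(a-p)^2}{2a}\Big\}\le I(p,a)\le\min\Big\{a\log\frac ap,\ \frac{(a-p)^2}{p(1-p)}\Big\},\label{eq:I}\\
-\partial_pI=\frac{a-p}{p(1-p)},\qquad \partial_aI\le\log\frac3p\quad\text{if }a\le\tfrac34 .\label{eq:dI}
\end{gather}

A \emph{path} is a sequence $z_0,\dots,z_j$ of positive numbers in which all terms except possibly the last are below $1/2$. For a real number $H$, its \emph{$H$-cost} is
\[
\sum_{t=1}^jI\big(g(z_{t-1}),\,z_t-H\big).
\]
Let $V(z)$ be the infimum of the $0$-costs of paths that start at $z$ and end at $1/2$ or above. The function $V$ is nonincreasing, and we define $S=\lim_{z\downarrow0}V(z)$. In this section all constants implied by $O(\cdot)$ are absolute.

\begin{lemma}\label{lem:seed}
We have $0<S<\infty$, and $V(z)\ge S-O(z\log(1/z))$ for $0<z\le1/2$. There are arbitrarily small $\alpha>0$ such that
\begin{equation}\label{eq:seed}
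V(\alpha)\le S-\tfrac34\,\alpha\log(1/\alpha).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:I}, a step from $x$ to $2x\le1/2$ costs at most $2x\log(1/x)$. So the doubling path from $2^{-j}z$ to $z$ costs $O(z\log(1/z))$, uniformly in $j$. This gives $S\le V(z)+O(z\log(1/z))$, and taking $z=1/2$ shows that $S$ is finite. A step that crosses $1/4$ upwards costs at least $I(g(1/4),1/4)$, so $S>0$.

Let $a>0$ be small. Take a path from below $a$ to $1/2$ or above whose cost is at most $S+a$, and let $\alpha$ be its first term exceeding $a$. The step into $\alpha$ costs at least $I(3a^2,\alpha)\ge\alpha\log(1/(9a))$. It follows that $\alpha\to0$ as $a\to0$. The remainder of the path shows that $V(\alpha)\le S+\alpha-\alpha\log(1/(9\alpha))$, which gives \eqref{eq:seed}.
\end{proof}

From now on $\alpha$ is a fixed, sufficiently small number that satisfies \eqref{eq:seed}. Set
\[
L=\log(1/\alpha),\qquad h=\alpha^{1.02},\qquad y=\alpha^{0.95},\qquad\eta=\alpha^{0.6},\qquad\zeta=\tfrac12-\eta .
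\]
Then $hL^2$ and $\eta^2$ are much smaller than $\alpha$, while $\alpha L^2$ is much smaller than $y$, and $y$ is much smaller than $\eta$. The next lemma says that cheap paths can be taken to be short, so a weak field has little time to act on them.

\begin{lemma}\label{lem:short}
Let $0\le H\le3\alpha$ and $\max\{6H,h\}\le z_0<\zeta$. Any path from $z_0$ that reaches $\zeta$ or above can be replaced by an increasing path from $z_0$ to $\zeta$ that has $O(L)$ steps and no larger $H$-cost. If $|H'|\le3\alpha$, the $H$-cost and the $H'$-cost of the new path differ by $O(|H-H'|L^2)$.
\end{lemma}

\begin{proof}
Stop the path at its first term that is at least $\zeta$, and lower that term to $\zeta$. Deleting a term that does not exceed its predecessor cannot increase the cost, so we may assume that the path is increasing. By \eqref{eq:rho}, $H\le\rho(z)/2$ for all $z\in[z_0,\zeta]$.

Suppose that $z<z'<z''$ are consecutive terms with $z''\le z+\rho/200$, where $\rho=\rho(z)$. We claim that deleting $z'$ does not increase the cost. By \eqref{eq:I}, the step that disappears costs
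\[
I(g(z),z'-H)\ge I\big(g(z),g(z)+\rho/2\big)\ge\frac{\rho^2}{8z}.
\]
For $p\in[g(z),g(z')]$ we have $p(1-p)\ge z^2$ and $z''-H-p\le2\rho$. Also $g(z')-g(z)\le12z\rho/200$. By \eqref{eq:dI}, the cost of the step into $z''$ rises by at most $24\rho^2/(200z)$, which is less than $\rho^2/(8z)$. This proves the claim.

When no further deletion is possible, $z_{t+2}>z_t+\rho(z_t)/200$ for all $t$. By \eqref{eq:rho} the path then has $O(\log(1/(z_0\eta)))=O(L)$ steps. By \eqref{eq:dI}, replacing $H$ by $H'$ changes the cost of each step by $O(|H-H'|L)$.
\end{proof}

\begin{lemma}\label{lem:costs}
There is an integer $m=m(\alpha)$ for which the following statements hold.
\begin{enumerate}
\item[(a)] Let $H\in\{2h,3\alpha\}$. A path of $m$ steps whose terms, except possibly the last, lie in $[6H,\zeta)$ has $H$-cost at least $S$.
\item[(b)] A path of $m$ steps whose last term, and no other, is at least $\zeta$ has $2h$-cost at least $S-\alpha/2$ and $3\alpha$-cost at least $S-y$.
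\item[(c)] A step from $(0,y]$ to above $y$ has $3\alpha$-cost at least $y$. So does a path of at least $m$ steps that stays below $\zeta$ and ends above $y$.
\item[(d)] Some path from $\alpha$ to $\frac12+3\eta$ has $(-2h)$-cost at most $S-\frac34\alpha L+2\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\rho_0>0$ be the minimum of $\rho$ on $[12h,\zeta]$. A step from $z\in[6H,\zeta)$ to $z'>z-\rho_0/4$ costs at least $\rho_0^2/32$, by \eqref{eq:I}. Hence every step from such a $z$ costs at least $(\rho_0^2/100)(z'-z+\rho_0/4)$. The sum over $m$ steps is at least $(\rho_0^2/100)(m\rho_0/4-1)$, which exceeds $S$ if $m$ is large.(b) Let $H\in\{2h,3\alpha\}$. By (a) we may assume that some term is below $6H$. Discard the earlier terms and raise this one to $6H$. Shorten the path by Lemma~\ref{lem:short}, pass to the $0$-cost, and append a step from $\zeta$ to $1/2$, which costs $O(\eta^2)$. This shows that the original $H$-cost is at least $V(6H)-O(HL^2+\eta^2)$. By Lemma~\ref{lem:seed}, it is at least $S-O(HL^2+\eta^2)$.

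(c) Such a step costs at least $I(3y^2,y/2)\ge y$. Such a path either contains such a step or lies in $(y,\zeta)$, and in the second case (a) applies.

(d) Take a path from $\alpha$ to $1/2$ or above of $0$-cost at most $V(\alpha)+\alpha$. Shorten it, and append a step from $\zeta$ to $\frac12+3\eta$. The resulting $(-2h)$-cost is at most $V(\alpha)+\alpha+O(hL^2+\eta^2)$. Now apply \eqref{eq:seed}.
\end{proof}

\section{Pairs of Cells}\label{sec:two}

From here on $N=d+1$ is large in terms of $\alpha$, and constants may depend on $\alpha$.

Let $\Gamma$ be a connected cubic graph on $k$ nodes such that
\begin{equation}\label{eq:poincare}
\sum_u(a_u-\bar a)^2\le C_0\sum_{uu'\in E(\Gamma)}(a_u-a_{u'})^2
\end{equation}
for all real vectors $a$, where $\bar a$ is the mean of $a$ and $C_0$ is an absolute constant. Such graphs exist for all even $k\ge4$, by \cite{Bol} and Cheeger's inequality, and their diameter $D$ is $O(\log k)$. Fix a root and a breadth-first spanning tree. We write $u^+$ for the parent of a node $u$.

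Let $s=\lceil\alpha^{-0.1}\rceil$, let $b$ be the largest even integer not exceeding $2\alpha N/s$, and let $\ell=\lfloor N/s\rfloor-b$. Replace each node $u$ by a clique on $N$ vertices, the \emph{cell} $u$. In each cell choose disjoint sets $Q_1,\dots,Q_s$ of size $b$ and $U_1,\dots,U_s$ of size $\ell$, and put $U=\bigcup_iU_i$. Then make the following changes.
\begin{enumerate}
\item For each non-root cell $u$ and each $i$, delete all edges between $Q_i$ and $U_i$ inside $u$. Join $Q_i$ of $u$ completely to $U_i$ of $u^+$.
\item For each edge of $\Gamma$ outside the tree, join the sets $U$ of its two cells by a $b$-regular bipartite graph.
\item Inside the set $U$ of each cell, delete the edges of a circulant graph. It has degree $3b$ in the root and degree $b$ in the other cells.
\end{enumerate}
Call the resulting graph $G$, and let $A$ be the root cell. In a non-root cell, a vertex of $U$ loses $b$ edges in step 1 and $b$ in step 3, and it gains $b$ from each of the two neighbouring cells other than the parent. A vertex of $Q_i$ loses $\ell$ edges and gains $\ell$. In the root, a vertex of $U$ gains $3b$ edges and loses $3b$. So $G$ is simple and $d$-regular.

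The \emph{ports} are the vertices of $\bigcup_iQ_i$ in the non-root cells. Each such cell has between $\frac32\alpha N$ and $2\alpha N$ ports. A vertex that is not a port has at most $3b\le6\alpha^{1.1}N$ neighbours outside its cell.

\begin{lemma}\label{lem:expander}
We have $\lambda(G)\le\lambda_*$ for some $\lambda_*<1$ that depends on neither $d$ nor $k$.
\end{lemma}

\begin{proof}
The added edges form a graph of maximum degree at most $N/10$, and so do the deleted edges. Hence the least adjacency eigenvalue of $G$ is at least $-1-N/5\ge-d/2$.

Let $\varphi$ be a function on the vertices, and let $a_u$ be its mean on cell $u$. Put $X=\sum_u\sum_{v\in u}(\varphi(v)-a_u)^2$, and let $\mathcal E$ be the sum of $(\varphi(v)-\varphi(v'))^2$ over the edges of $G$. The deleted graph has Laplacian norm at most $N/5$, so the edges inside the cells give $\frac45NX\le\mathcal E$.

Two adjacent cells are joined by $sb\ell=\Omega(N^2)$ edges. For each such edge $vv'$, write $a_u-a_{u'}=(a_u-\varphi(v))+(\varphi(v)-\varphi(v'))+(\varphi(v')-a_{u'})$. Squaring and summing gives
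\[
sb\ell\sum_{uu'\in E(\Gamma)}(a_u-a_{u'})^2\le3\mathcal E+3NX\le7\mathcal E .
\]
By \eqref{eq:poincare}, $\sum_v(\varphi(v)-\bar\varphi)^2=X+N\sum_u(a_u-\bar a)^2=O(\mathcal E/N)$. This bounds the second eigenvalue away from $1$.
\end{proof}

By symmetry we assume that the opinion favoured in $A$ is blue. Define the \emph{level} of a cell $u$ as
\[
z_u=(\text{fraction of red vertices in }u)+h .
\]
The cell is \emph{high} if $z_u\ge\zeta$, and \emph{calm} if $z_u\le y$. A vertex of $u$ is \emph{exceptional} if it has more than $hN/2$ red neighbours outside $u$. If a vertex is not exceptional, the fraction of its neighbours that are red is at most $z_u$.

Only ports can be exceptional, so a cell has at most $2\alpha N$ exceptional vertices. If $u^+$ is calm, then at most $2y/h$ of its sets $U_i$ contain more than $hN/2$ red vertices. In that case the number of exceptional vertices of $u$ is at most
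\[
2yb/h\le4\alpha^{2.05}N/h\le hN .
\]

Given the present configuration, the cells update independently. The number of red vertices in $u$ after one step is stochastically at most $\Bin(N,g(z_u))$ plus the number of exceptional vertices. Writing $z_u'$ for the next level, we obtain, for $z_u<1/2$,
\begin{equation}\label{eq:up}
\Prob(z_u'\ge z)\le e^{-NI(g(z_u),\,z-H)}
\quad\text{with}\quad
H=\begin{cases}3\alpha&\text{always},\\ 2h&\text{if $u$ is the root or $u^+$ is calm.}\end{cases}
\end{equation}
Counting blue vertices instead, if $u^+$ is calm and $1-z_u\ge w>0$, then
\begin{equation}\label{eq:down}
\Prob(1-z_u'\ge w')\ge\Prob\big(\Bin(N,g(w))\ge(w'+2h)N\big).
\end{equation}
Finally, \eqref{eq:rho}, \eqref{eq:I} and \eqref{eq:up} show that
\begin{equation}\label{eq:stay}
z_u\le\tfrac12-3\eta\quad\Longrightarrow\quad\Prob\big(z_u'>\tfrac12-3\eta\big)\le e^{-\eta^2N}.
\end{equation}

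We now compare the two rates. Let $F_u(t)$ be the event that $u$ is high at time $t$, and that neither $u$ nor its parent (if it has one) is high at any of the times $t-2m,\dots,t-1$.

\begin{lemma}\label{lem:back}
Given any configuration at time $t-2m$, the probability of $F_u(t)$ is at most $e^{-(S-\alpha)N}$. It is zero unless some cell within distance $2m$ of $u$ in $\Gamma$ contains a red vertex at that time.
\end{lemma}

\begin{proof}
The second statement holds because a colour moves by at most one edge in each step. For the first, fix the levels of $u$ and $u^+$ at all times in $(t-2m,t]$, consistently with $F_u(t)$. There are at most $(N+1)^{4m}$ choices. We bound the probability of each by applying \eqref{eq:up} step by step.

Suppose that $u$ is the root, or that $u^+$ is calm at all of the times $t-m,\dots,t-1$. Then we may use $H=2h$ for the last $m$ steps of $u$, and Lemma~\ref{lem:costs}(b) gives the bound $e^{-(S-\alpha/2)N}$.

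Otherwise use $H=3\alpha$ for both cells. The path of $u^+$ costs at least $y$ by Lemma~\ref{lem:costs}(c), and the path of $u$ costs at least $S-y$ by Lemma~\ref{lem:costs}(b). The cells update independently, so the bound is $e^{-SN}$. Summing over the choices completes the proof.
\end{proof}

\begin{lemma}\label{lem:forward}
There is $m'=m'(\alpha)$ with the following property. Let $u$ be a non-root cell. From any configuration, with probability at least $e^{-(S-5\alpha)N}$, one of the following happens within $m'$ steps: $u^+$ is high at some time, or $u$ is not high at $2m$ consecutive times.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:costs}(a) and \eqref{eq:up}, the probability that the level of $u^+$ stays in $(y,\zeta)$ for $m$ steps is at most $(N+1)^me^{-SN}\le1/2$. So, at the price of a factor $1/2$, we may assume that $u^+$ is calm. By Lemma~\ref{lem:costs}(c), a calm cell remains calm for another step with probability at least $1/2$, independently of the update of $u$. We require this in each of the boundedly many steps below.

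First we require that all ports of $u$ that are not exceptional become blue. Each of them has at least $\ell-hN/2\ge\alpha^{0.1}d/3$ blue neighbours, so it becomes blue with probability at least $\alpha^{0.2}/5$. This step therefore has probability at least $e^{-(0.4L+4)\alpha N}$. After it, $1-z_u\ge\frac32\alpha-2h\ge\alpha$.

Next we require that $1-z_u$ is at least each successive term of the path in Lemma~\ref{lem:costs}(d). By \eqref{eq:down}, this has probability at least $\exp\{-(S-\frac34\alpha L+2\alpha+o(1))N\}$. At the end $z_u\le\frac12-3\eta$. By \eqref{eq:stay}, this remains true for $2m$ further steps with probability at least $1/2$.

The product of these probabilities is $\exp\{-(S-0.35\,\alpha L+6\alpha+o(1))N\}$. This is at least $e^{-(S-5\alpha)N}$, because $L$ is large.
\end{proof}

\section{The Whole Graph}\label{sec:all}

For fixed $d$, cells do turn against their parents at a positive rate, so a union bound over the graph cannot work. Instead we show that a weighted amount of red contracts. The weights decay with the distance from the root.

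Divide time into blocks $[iT,(i+1)T)$ for $i\ge0$, where
\[
T=\lceil e^{(S-3\alpha)N}\rceil,\qquad\text{and put}\qquad\varepsilon=e^{-\alpha N}.
\]
The length $T$ lies between the time scales of Lemmas~\ref{lem:back} and~\ref{lem:forward}. Give cell $u$ the weight $\omega_u=20^{-\mathrm{depth}(u)}$. The weights sum to less than $2$, and the weights of adjacent cells differ by a factor of at most $20$. A vertex of $u$ has weight $2\omega_u$ if it is a port, and weight $\omega_u$ otherwise. Let $W_t$ be the total weight of the red vertices at time $t$.

Let $\tau$ be the first time at which the root is high. Define
\begin{gather*}
M_i(u)=\Prob(u\text{ is high at some time }t<\tau\text{ in block }i),\qquad M_i=\sum_u\omega_uM_i(u),\\
r(t)=\E[W_t;\,t<\tau],\qquad R_i=\max\{r(t):t\text{ in block }i\}.
\end{gather*}
Note that $M_i(u)=0$ if $u$ is the root.

\begin{lemma}\label{lem:R}
For $i\ge1$ we have $R_i\le\frac{4N}\eta(M_i+M_{i-1})+\varepsilon R_{i-1}$.
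\end{lemma}

\begin{proof}
Let $x_v$ be the fraction of red neighbours of a vertex $v$ in a cell that is not high. If $v$ is not a port, then $x_v<\frac12-\eta$, and so $g(x_v)\le(1-\eta)x_v$. If $v$ is a port, we use $g(x_v)\le\frac98x_v$.

These bounds are linear in the red indicators, so we can collect the contribution of each red vertex $v'$ to $\E W_{t+1}$. Let $v'$ lie in cell $u$. We split its neighbours into the non-ports of $u$, the ports of $u$, and the vertices outside $u$. If $v'$ is not a port, its contribution is at most
\[
(1-\eta+5\alpha+45h)\,\omega_u\le(1-\eta/2)\,\omega_u .
\]
If $v'$ is a port, its contribution is at most $(1+5\alpha+90\alpha^{0.1})\,\omega_u\le(1-\eta/2)\cdot2\omega_u$. The vertices of a high cell $u$ contribute at most $2N\omega_u$ in total. Therefore, for $t$ in block $j$,
\[
r(t+1)\le(1-\eta/2)\,r(t)+2NM_j .
\]
Iterate this from time $(i-1)T$, and use $(1-\eta/2)^T\le\varepsilon$.
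\end{proof}

\begin{lemma}\label{lem:M}
For $i\ge1$ we have $M_i\le\frac3{20}(M_i+M_{i-1})+\varepsilon(M_{i-1}+R_i+R_{i-1})$.
\end{lemma}

\begin{proof}
Suppose that $u$ is high at a time $t<\tau$ in block $i$. Then $u$ is not the root, and one of three cases occurs.

In the first case, $u^+$ is high at some time in $[(i-1)T,t]$. This has probability at most $M_{i-1}(u^+)+M_i(u^+)$. A cell has at most three children, so the weighted sum over $u$ is at most $\frac3{20}(M_i+M_{i-1})$.

In the second case, $u^+$ is not high in this interval, and block $i-1$ contains no $2m$ consecutive times at which $u$ is not high. Then $u$ is high at one of the first $2m$ times of that block. Afterwards the event of Lemma~\ref{lem:forward} fails in each of $\Omega(T)$ disjoint windows of length $m'$. Since $Te^{-(S-5\alpha)N}\ge e^{2\alpha N}$, this case has probability at most $\varepsilon M_{i-1}(u)$.

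In the third case, $u^+$ is not high in the interval, and block $i-1$ does contain such a run. Let $t'\le t$ be the first time after the run at which $u$ is high. Then $F_u(t')$ occurs, and $t'-2m$ is a time before $\tau$ in block $i-1$ or block $i$. There are boundedly many cells within distance $2m$ of a given cell, and their weights differ by bounded factors. So Lemma~\ref{lem:back} gives
\begin{equation}\label{eq:local}
\sum_u\omega_u\,\Prob\big(F_u(t'),\ t'-2m<\tau\big)\le O(1)\,e^{-(S-\alpha)N}\,r(t'-2m).
\end{equation}
The sum over the at most $2T$ values of $t'$ is at most $\varepsilon(R_i+R_{i-1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bound on $\lambda(G)$ is Lemma~\ref{lem:expander}. Put $\Phi_i=M_i+\sqrt\varepsilon R_i$. For large $N$, Lemmas~\ref{lem:R} and~\ref{lem:M} give $\Phi_i\le0.16(\Phi_i+\Phi_{i-1})$, and hence $\Phi_i\le\Phi_{i-1}/5$. Since $\Phi_0\le2+4N\sqrt\varepsilon\le3$, we obtain
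\begin{equation}\label{eq:decay}
R_i\le3\,e^{\alpha N/2}\,5^{-i}.
\end{equation}

At least $3/5$ of the root is blue initially, so its level is at most $\frac12-3\eta$. By \eqref{eq:stay}, $\Prob(\tau\le2m)\le2me^{-\eta^2N}$. If $2m<\tau<\infty$, then $F_u(\tau)$ occurs for the root $u$, which has weight $1$. By \eqref{eq:local} and \eqref{eq:decay},
\[
\Prob(2m<\tau<\infty)\le O(1)\,e^{-(S-\alpha)N}\,T\sum_{i\ge0}R_i=O\big(e^{-3\alpha N/2}\big).
\]

Every vertex has weight at least $20^{-D}$. Take $i=2D+N$. The probability that $iT<\tau$ and some vertex is red at time $iT$ is at most $20^DR_i\le e^{-N}$. So, with probability at least $1-e^{-cd}$, all vertices are blue at time $(2D+N)T$. This time is at most $e^{Cd}\log n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:random}]
The set $A$ is entirely blue with probability $(\frac12-\delta)^{d+1}$. This gives the first statement, since $e^{-cd}\le1/2$ for large $d$.

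For the second, let $\sigma$ be the first time at which $3/5$ of $A$ has the same colour. At any time, some colour is held by at least half of $A$, and each vertex of $A$ adopts that colour with probability at least $1/3$. So there is $t=t(d)$ such that $\Prob(\sigma>t)\le e^{-cd}$.

Consider the event that $\sigma\le t$ and that the colour in question is blue. If $\delta=0$, symmetry shows that its probability is at least $(1-e^{-cd})/2$. The event depends on the initial opinions only within distance $t$ of $A$, and this set has at most $K=K(d)$ vertices. A bias $\delta$ therefore changes its probability by at most $K\delta$. Take $\delta_0=e^{-cd}/(2K)$, and apply Theorem~\ref{thm:main} at time $\sigma$.
\end{proof}

\section{Graphs Without Small Deciding Sets}\label{sec:pos}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Let $P$ be the transition matrix of the random walk. Norms, and the mean $\langle\cdot\rangle$, are taken with respect to the uniform probability measure on the vertices. Let $f_t(v)$ be the fraction of blue neighbours of $v$ at time $t$, and put $X_t=\|f_t\|_2^2$.

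Given the configuration at time $t$, the function $f_{t+1}$ has mean $Pg(f_t)$, and
\[
\E\|f_{t+1}-Pg(f_t)\|_2^2\le\langle g(f_t)\rangle/d\le\min\{1,3X_t\}/d .
\]
Changing the colour of one vertex changes $f_{t+1}$ by $1/n$ in $\|\cdot\|_1$. Fix $\theta>0$ and let $d\ge4/\theta^2$. By the bounded differences inequality,
\begin{equation}\label{eq:noise}
\|f_{t+1}-Pg(f_t)\|_1\le\theta
\end{equation}
except with probability $e^{-\theta^2n/2}$. The same bound holds for $\|f_0-(\frac12-\delta)\|_1$.

Since $g(x)\le3x^2$ and $g(x)\le9x/8$,
\[
\|Pg(f_t)\|_2^2\le\langle g(f_t)\rangle^2+\lambda^2\|g(f_t)\|_2^2\le\big(9X_t+(9\lambda/8)^2\big)X_t .
\]
Choose $\kappa,X_*>0$ with $9X_*+(9\lambda/8)^2\le1-2\kappa$. Take $d\ge3/\kappa$ and $\theta\le\kappa X_*$. If $X_t\le X_*$, then $\E X_{t+1}\le(1-\kappa)X_t$, and \eqref{eq:noise} implies that $X_{t+1}\le X_*$.

The iterates of $g$ from $\frac12-\delta$ tend to zero, so the $j$-th iterate is below $X_*/2$ for some constant $j$. The map $f\mapsto Pg(f)$ is $\frac32$-Lipschitz in $\|\cdot\|_1$. If $\theta$ is small enough, \eqref{eq:noise} therefore gives $X_j\le\langle f_j\rangle\le X_*$.

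Finally, $X_t\ge n^{-2}$ as long as some vertex is blue. So the probability that a blue vertex remains at time $j+t$ is at most $n^2(1-\kappa)^t+(j+t+1)e^{-\theta^2n/2}$. This is $O(1/n)$ for a suitable $t=O(\log n)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limits}]
While there are at most $d/2$ blue vertices, no vertex has more than half of its neighbours blue. Since $g(x)\le x$ for $x\le1/2$ and the graph is regular, the number of blue vertices is a supermartingale until it exceeds $d/2$. The first bound follows by optional stopping.

Now let the graph be vertex-transitive. The image of $A$ under a uniformly random automorphism meets a given union of $j$ images of $A$ with probability at most $j|A|^2/n$. So we can greedily choose at least $n/|A|^2$ pairwise disjoint images. Run one copy of the process from each image, using the same samples in all copies. Two disjoint sets cannot both contain a majority of the same three samples, so the blue sets of the copies remain disjoint. Hence blue wins in at most one copy. All the copies have the same winning probability, and the second bound follows.
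\end{proof}

\end{document}
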